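\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\D}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HS}{{\rm HS}}
\newcommand{\QED}{\quad\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{Magnetic transport in a parabolic channel \\ at high energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a charged particle in a straight parabolic channel with a homogeneous magnetic field, perturbed by a potential $W$ such that $W$ and $x\,\pd_xW$ are small. Exner, Joye and Kova\v{r}\'{\i}k proved absolute continuity between the modified Landau levels up to an energy $E$, assuming $\|W\|_\infty=\mathcal{O}(E^{-1})$ and bounds on the second derivatives of $W$. We remove the latter bounds and replace $E^{-1}$ by $E^{-1/2}$. This rate is optimal, and for small $x\,\pd_xW$ we find the exact asymptotic constant beyond which embedded eigenvalues appear. We also show that in bounded subsets of the H\"older class $C^s$ a single smallness condition gives absolute continuity between all the levels at once if and only if $s>1$.
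\end{abstract}

\section{Introduction}

Edge currents have been part of the theory of the quantum Hall effect since the work of Halperin \cite{halp}. For a system with one edge their stability is well understood: a weak bounded potential creates no eigenvalues away from the Landau levels \cite{macr}, and the spectrum there stays absolutely continuous \cite{biev,fro}. The proofs use the fact that all the edge states travel in the same direction.

A channel carries two opposite currents, and a perturbation can scatter one of them into the other. The model case was analyzed by Exner, Joye and Kova\v{r}\'{\i}k \cite{ejk}, who considered
\begin{equation}
H=H_0+W(x,y),\qquad H_0=-\pd_y^2+(-i\pd_x+By)^2+\omega^2y^2
\end{equation}
on $L^2(\R^2)$, with $\omega>0$ and $W$ real. Put $\alpha=\sqrt{B^2+\omega^2}$ and let
$$
\Sigma=\{(2n+1)\alpha:\ n=0,1,\dots\},\qquad \mathcal{G}(\delta)=\{\lambda\in\R:\ \dist(\lambda,\Sigma)\ge\delta\}.
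$$
The points of $\Sigma$ are the modified Landau levels. Two hypotheses appear in \cite{ejk}:
\begin{itemize}
\item[$(a)$] $W_0:=\|W\|_\infty<\alpha$ and $W_0':=\|x\,\pd_xW\|_\infty<\infty$;
\item[$(b)$] $W\in C^2(\R^2)$, its second derivatives are bounded, and so is $x^2\pd_x^2W$.
\end{itemize}
The main result there, Theorem 4.3, requires $W_0'$ to be small and $W_0$ to lie below a bound of order $E^{-1}$. It states that $H$ has no eigenvalues in $\mathcal{G}(\delta)\cap(-\infty,E]$, and that under $(b)$ the spectrum in this set is absolutely continuous. A given $W\ne0$ is thus covered in only finitely many of the intervals between the levels.

Mourre estimates for other two-edge geometries, with periodic or decaying perturbations, were obtained later by Hislop and Soccorsi \cite{hs} and by Briet, Hislop, Raikov and Soccorsi \cite{brs,bhrs}. For decaying potentials in a strip they yield the absence of singular continuous spectrum and local finiteness of the point spectrum away from the thresholds. We know of no result which improves the energy dependence found in \cite{ejk}, or which decides whether such a dependence is needed at all. We answer these questions in three steps.

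First, we show in Theorem \ref{main} that $(b)$ is superfluous and that $E^{-1}$ can be replaced by $E^{-1/2}$. The spectrum in $\mathcal{G}(\delta)\cap(-\infty,E]$ is purely absolutely continuous as soon as
\begin{equation}\label{cond}
W_0+\tfrac12W_0'+b\,W_0\sqrt{\delta(E+W_0)}<\delta,\qquad b:=\frac{|B|}{\alpha\omega}.
\end{equation}
Under $(a)$ alone only one commutator with the conjugate operator is available, and the Mourre theorem does not apply, cf.\ \cite{abg,gm}. We prove instead that the spectral measures are H\"older continuous and that backscattering is weak at most energies. Such a combination goes back to the one-dimensional work of Remling \cite{rem} and Kiselev \cite{kis}, and the splitting into incoming and outgoing parts to Enss \cite{enss}. Here a comparison with two one-edge Hamiltonians takes the place of ODE methods.

Second, we determine in Theorem \ref{sharp} the exact threshold at high energies for $B\neq0$ and small $W_0'$. At the distance $\delta$ above the $n$-th level it is asymptotically
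\begin{equation}\label{wn}
w_n:=\frac{\pi^2}{4b}\sqrt{\frac{\delta}{(2n+1)\alpha}}\,.
\end{equation}
For smaller $W_0$ the spectrum is absolutely continuous, while for larger $W_0$ there are potentials, even satisfying $(b)$, with an embedded eigenvalue. To construct them we use a transverse oscillation which reverses the drift in one band, and then tune a weak local perturbation. The tuning is in the spirit of Nazarov's enforced stability \cite{naz}, see also \cite{ahm}.

Third, these examples have uniformly bounded gradients, and slightly more regularity removes the energy dependence altogether. By Theorem \ref{all}, if $\|W\|_{C^s}\le M$ with some $s>1$ and $W_0+W_0'$ is small, then the spectrum is purely absolutely continuous in the whole of $\mathcal{G}(\delta)$. The proof uses a weighted virial identity of the kind familiar from \cite{fh}, with a weight obtained by averaging $\jb{x}^{-1}$ over a cyclotron orbit.

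Section \ref{s:comm} introduces the commutator estimates common to all three results, which are then proved in Sections \ref{s:ac}--\ref{s:all}. The averaging estimate is left to the Appendix.

\section{Commutators and regular energies}\label{s:comm}

Scalar products are antilinear in the first argument, $\jb{t}=(1+t^2)^{1/2}$, and $\one_S$ is a characteristic function. The symbol $\lesssim$ means an inequality up to a constant. We write
$$
p=-i\pd_x,\quad P=-i\pd_y,\quad X=x+\mu P,\quad Y=y+\mu p,\quad \mu=\frac{B}{\alpha^2},\quad \beta=\frac{\omega^2}{\alpha^2},
$$
so that $b=|\mu|/\sqrt\beta$. Then $(X,p)$ and $(Y,P)$ are two mutually commuting canonical pairs, and
$$
H_0=N+\beta p^2,\qquad N:=P^2+\alpha^2Y^2,\qquad\sigma(N)=\Sigma .
$$
For any non-negative function $t$ of $p$ we have
\begin{equation}\label{gap}
t+|N+t-\lambda|\ge\delta\qquad\text{if }\lambda\in\mathcal{G}(\delta).
\end{equation}
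Moreover $tN\le\lambda t+\frac14(N+t-\lambda)^2$, which gives for $\psi\in D(H_0)$
\begin{equation}\label{pP}
\beta\|pP\psi\|^2\le\lambda\beta\|p\psi\|^2+\tfrac14\|(H_0-\lambda)\psi\|^2 .
\end{equation}

We assume $(a)$ throughout. The conjugate operator of \cite{ejk} is $A=\frac12(Xp+pX)$. By \cite[Lemma 4.2]{ejk}, $(a)$ implies that $H$ is of class $C^1(A)$. The commutator is the following bounded form on $D(H)=D(H_0)$:
\begin{equation}\label{comA}
(\psi,[H,iA]\psi)=2\beta\|p\psi\|^2-(\psi,x\pd_xW\,\psi)-2\mu\im(W\psi,pP\psi).
\end{equation}

Next we introduce two operators, each of which keeps only one of the currents. Given $k_1>0$, let $e_+$ be a smooth non-decreasing function with $e_+(k)=0$ for $k\le0$ and $e_+(k)=\beta k^2$ for $k\ge k_1$. Put $e_-(k)=e_+(-k)$ and
$$
H_\pm(V)=N+e_\pm(p)+V .
$$
Here $V$ runs through the family $\mathcal{V}$ of the potentials $W(\max(x,L),y)$ and $W(\min(x,-L),y)$, $L=1,2,\dots$. These are well defined, since $W$ is locally Lipschitz in $x\ne0$. The group $e^{itx}$ preserves the domain of $H_\pm(V)$. All the multiple commutators of $H_\pm(V)$ with $x$ are relatively bounded and independent of $V$.

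As in \cite{fro}, we use $[N,ix]=2\alpha^2\mu Y=-\mu[N,iP]$ to write, for any real $\lambda$,
\begin{align}
&(\psi,[H_\pm(V),ix]\psi)=(\psi,e_\pm'(p)\psi)+2\mu\im\big((N+e_\pm(p)-\lambda)\psi,P\psi\big)\label{comx}\\
&\qquad=(\psi,e_\pm'(p)\psi)+\mu\int V\pd_y|\psi|^2+2\mu\im\big((H_\pm(V)-\lambda)\psi,P\psi\big).\label{comx2}
\end{align}

By an {\em $\eta$-state} of an operator $S$ at $\lambda$ we mean a unit vector $\psi\in D(S)$ with $\|(S-\lambda)\psi\|\le\eta$. We call $\lambda$ {\em regular} if $\dist(\lambda,\Sigma)>W_0$ and the following conditions hold.
\begin{itemize}
\item[$(M)$] There are $c,\eta>0$ such that $(\psi,[H,iA]\psi)\ge c$ for all $\eta$-states of $H$ at $\lambda$.
\item[$(M_\pm)$] For every sufficiently small $k_1$ there are $c,\eta>0$ such that $\pm(\psi,[H_\pm(V),ix]\psi)\ge c$ for all $V\in\mathcal{V}$ and all $\eta$-states of $H_\pm(V)$ at $\lambda$.
\end{itemize}
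They imply strict Mourre estimates on an open interval containing $\lambda$. The map $(x,y)\mapsto(-x,-y)$ preserves $H_0$ and all our hypotheses on $W$, and it exchanges the two signs. It will therefore be enough to verify $(M)$ and $(M_+)$.

\section{Absolute continuity without the second commutator}\label{s:ac}

Fix a regular energy $\lambda_0$ and a $k_1$ so small that $(M_\pm)$ hold and $4\beta k_1^2<\dist(\lambda_0,\Sigma)-W_0$. Let $\Delta\ni\lambda_0$ be an open interval on which the three Mourre estimates are valid. We can choose $k_2>2k_1$, $c>0$ and a compact interval $J\subset\Delta$, with $\lambda_0$ in its interior, such that
\begin{equation}\label{off}
\dist(\lambda,\Sigma+t)\ge W_0+c\quad\text{for }\lambda\in J,\ \ t\in[0,4\beta k_1^2]\cup[\beta k_2^2,\infty).
\end{equation}
In the next two subsections $z=\lambda+i\eta$ with $\lambda\in J$ and $0<\eta\le1$, and $L$ is a positive integer. The constants do not depend on $\lambda$, $\eta$ and $L$.

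\subsection{H\"older continuity of the spectral measure}

\begin{lem}\label{hoelder}
There is $\gamma\in(0,1]$ such that
$$
\|(H-z)^{-1}\one_{|x|<L}\|\lesssim\eta^{-1}(L\eta)^{\gamma/2},\qquad
\big\||H-z|^{-\gamma/4}\one_{|x|<L}\big\|\lesssim L^{\gamma/4}.
$$
\end{lem}

{\it Proof:} Let $\|\ffi\|=1$ and $\psi=(H-i)^{-1}\one_{|x|<L}\ffi$. Commuting $x$ through the resolvent we get $\|px\psi\|\lesssim L$. Since $A=px+\frac i2+\mu pP$, it follows that $\psi\in D(A)$ and $\|A\psi\|\lesssim L$. Put
$$
u_1=(H-\lambda)|H-z|^{-2}\psi,\qquad u_2=\eta|H-z|^{-2}\psi .
$$
Then $u:=u_1+iu_2=(H-z)^{-1}\psi$ and $\tilde u:=u_1-iu_2=(H-\bar z)^{-1}\psi$. With $\mathcal{M}=[H,iA]$ we have $(\tilde u,\mathcal{M}u)=i(A\psi,u)-i(\tilde u,A\psi)$, and the real part of this identity gives
$$
|(u_1,\mathcal{M}u_1)-(u_2,\mathcal{M}u_2)|\lesssim L\|u\| .
$$
Splitting $v\in D(H)$ by means of $E_\Delta(H)$, we obtain from $(M)$
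$$
c\|v\|^2-C\|(H-\lambda)v\|^2\le(v,\mathcal{M}v)\le C\|v\|^2+C\|(H-\lambda)v\|^2 .
$$
As $\|(H-\lambda)u_j\|\le1$, this yields $\|u_2\|^2\lesssim\|u_1\|^2+1+L\|u\|$. Hence $\|u\|^2=\|u_1\|^2+\|u_2\|^2\lesssim\|u_1\|^2+L^2$.

The function $m(\eta)=\eta^2\|u\|^2\le1$ satisfies $\eta m'=2\eta^2\|u_1\|^2$. Thus $\eta m'\ge\gamma m-CL^2\eta^2$ for some $\gamma\in(0,1]$. Integrating $(\eta^{-\gamma}m)'$ from $\eta$ to $1/L$ we find $m(\eta)\lesssim(L\eta)^\gamma$, a bound which is trivial for $\eta\ge1/L$. The first claim follows because $(H-z)^{-1}\one_{|x|<L}\ffi=\psi+(z-i)u$. It implies $\|E_{[\lambda-\eta,\lambda+\eta]}(H)\one_{|x|<L}\|\lesssim(L\eta)^{\gamma/2}$, and a dyadic decomposition of the region $|H-\lambda|\le1/L$ gives the second claim. \QED

\subsection{Backscattering}

We need the minimal velocity estimate of Hunziker, Sigal and Soffer \cite[Thm.~1.1]{hss}. Let $S,Q$ be self-adjoint, let $\ad_Q^kg(S)$ be bounded for all $g\in C_0^\infty(\R)$ and $k\le4$, and let $[S,iQ]\ge c>0$ on the spectral subspace of an open interval. If $g$ is supported in that interval and $0<\vartheta<c$, then
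$$
\|\one_{Q<a+\vartheta t}\,e^{-itS}g(S)\one_{Q>a}\|\lesssim\jb{t}^{-2},\qquad t\ge0,
$$
uniformly in $a\in\R$.

Take real $f,\tilde f\in C_0^\infty(\Delta)$ with $f=1$ near $J$ and $\tilde ff=f$, and set
$$
V=W(\max(x,L),y),\quad H_\pm=H_\pm(V),\quad R_\pm=(H_\pm-z)^{-1},
$$
and $U_\pm(t)=e^{\mp itH_\pm}\tilde f(H_\pm)$. By the Helffer--Sj\"ostrand formula the operators $N\ad_x^kg(H_\pm)$ are bounded uniformly in $L$. We apply the above estimate with $Q=x$ to the direct sum of the operators $\pm H_\pm$ over $L$. This gives, uniformly in $L$ and $a$,
\begin{equation}\label{minvel}
\|\one_{x<a+\vartheta t}\,U_\pm(t)\one_{x>a}\|\lesssim\jb{t}^{-2},\qquad t\ge0 .
\end{equation}
Duhamel's formula gives $\|\ad_x^2U_\pm(t)\|\lesssim\jb{t}^2$, so for any two intervals
\begin{equation}\label{maxvel}
\|\one_I(x)U_\pm(t)\one_{I'}(x)\|\lesssim\jb{t}^2\dist(I,I')^{-2}.
\end{equation}

Choose real $\zeta_+,\chi_+\in C_0^\infty((k_1,\infty))$ with $\zeta_+=1$ on $[2k_1,k_2]$ and $\chi_+\zeta_+=\zeta_+$. Let $\zeta_-,\chi_-$ be their reflections and $\zeta_0=1-\zeta_+-\zeta_-$. We regard all of them as functions of $p$. Their commutators with $V$ are $\mathcal{O}(1/L)$, since $|\pd_xV|\le W_0'x^{-1}\one_{x>L}$. Backscattering is described by
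$$
K=[V,\chi_-],\qquad G=f(H_-)K\chi_+f(H_+).
$$

\begin{lem}\label{hs}
$\displaystyle\int_J\|R_-GR_+\|_{\HS}^2\,\D\lambda\lesssim\eta^{-2}L^{-1}$.
\end{lem}

{\it Proof:} We have $|V(x+t,y)-V(x,y)|\le d_t(x)$ with $\|d_t\|_{L^2(\R)}\lesssim|t|L^{-1/2}$. Let $\chi,\tilde\chi\in C_0^\infty(\R)$. On each fiber of $p$ the operator $N^{-1}$ is Hilbert--Schmidt with the same norm, so $\|d_t(x)e^{itp}\tilde\chi(p)N^{-1}\|_{\HS}=C\|d_t\|_{L^2}$. Writing $\chi(p)$ as a Fourier integral we obtain $\|[V,\chi(p)]\tilde\chi(p)N^{-1}\|_{\HS}\lesssim L^{-1/2}$. By the Leibniz rule
\begin{equation}\label{adG}
\|G\|_{\HS}+\|\ad_x^2G\|_{\HS}\lesssim L^{-1/2}.
\end{equation}
Let $G(\tau)=U_-(\tau)GU_+(\tau)$. We claim that
\begin{equation}\label{corr}
|(G,G(\tau))_{\HS}|\lesssim\jb{\tau}^{-2}L^{-1},\qquad\tau\ge0.
\end{equation}
We may assume $\tau\ge1$. Divide the $x$ axis into consecutive intervals $I_j$ of length $\vartheta\tau/4$. Put $I_j^*=I_{j-1}\cup I_j\cup I_{j+1}$ and $G_j=\one_{I_j^*}G\one_{I_j}$. By (\ref{adG}) we have $\sum_j\|G_j\|_{\HS}^2\lesssim L^{-1}$ and $\|G-\sum_jG_j\|_{\HS}\lesssim\tau^{-2}L^{-1/2}$. Furthermore,
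$$
|(G_j,U_-G_lU_+)_{\HS}|\le\|G_j\|_{\HS}\|G_l\|_{\HS}\,\|\one_{I_j^*}U_-\one_{I_l^*}\|\,\|\one_{I_l}U_+\one_{I_j}\| .
$$
By (\ref{minvel}) the factor with $U_-$ is $\mathcal{O}(\tau^{-2})$ if $j\le l$, and the factor with $U_+$ is so if $j>l$. In both cases the other one is $\mathcal{O}(\jb{j-l}^{-2})$ by (\ref{maxvel}). Summation over $j,l$ gives (\ref{corr}).

It follows that $\|\int_0^tG(\tau)\,\D\tau\|_{\HS}^2\lesssim t/L$. Since
$$
R_-GR_+=-\int_0^\infty e^{itz}e^{-itH_-}\int_0^tG(\tau)\,\D\tau\,\D t,
$$
the Plancherel theorem completes the proof. \QED

Let $\theta$ be a smooth step, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix a nonzero $\ffi\in C_0^\infty(\R^2)$, on which the constants may now depend, and put $u=(H-z)^{-1}\ffi$ and $\tilde u=(H-\bar z)^{-1}\ffi$. Note that $\|\tilde u\|=\|u\|\gtrsim1$, because $((H-\bar z)\ffi,u)=\|\ffi\|^2$.

\begin{lem}\label{orth}
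Let $\ffi$ be supported in $|x|<L$ and let $L\eta\le2$. Then
$$
|(\tilde u,\theta(\pm x/4L)u)|\le Z(\lambda)\|u\|^2,\quad\text{where}\quad\|Z\|_{L^2(J)}\lesssim\eta^{-1}L^{-3/2}.
$$
\end{lem}

{\it Proof:} By symmetry we treat the upper sign only. Put $\Lambda=(L\eta)^{-1}\ge\frac12$ and $v=\theta(x/L)u$. The function $g:=(H_0+V-z)v=[H_0,\theta(x/L)]u$ is supported in $L\le x\le2L$, and $\|g\|\lesssim\|u\|/L$. From (\ref{off}) we get
\begin{equation}\label{ell}
\|\zeta_0v\|\lesssim\|(H_0+V-z)\zeta_0v\|\lesssim\|u\|/L .
\end{equation}
The same argument applied to $H_--\bar z$ gives $\|R_-(1-\zeta_-)\|\lesssim\Lambda$. Integrating the adjoint of (\ref{minvel}) over $t$, we also find $\|\one_{x>a}R_-\one_{x<a}\|\lesssim1$.

Since $e_\pm(k)=\beta k^2$ on the support of $\chi_\pm$, we have
\begin{align*}
\chi_-v&=R_-\chi_-g+R_-K\zeta_0v+R_-K\zeta_-v+R_-K\zeta_+v,\\
\zeta_+v&=\chi_+R_+\big(\zeta_+g+[V,\zeta_+]v\big).
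\end{align*}
Each of the first three terms of $\chi_-v$ has norm $\lesssim\Lambda\|u\|/L$ on $x>4L$. For the first one, split $\chi_-g$ at $x=3L$ and use $\|\one_{x>3L}\chi_-\one_{x<2L}\|\lesssim1/L$. For the second, use (\ref{ell}). For the third, note that $K\zeta_-=(1-\chi_-)V\zeta_-=(1-\zeta_-)K\zeta_-$. In the fourth term we insert the formula for $\zeta_+v$ and use $\|R_-K\chi_+R_+-R_-GR_+\|\lesssim\Lambda$. Altogether,
$$
\|\one_{x>4L}\chi_-v\|\lesssim L^{-1}\big(\Lambda+\|R_-GR_+\|\big)\|u\| .
$$
By Lemma \ref{hs} the coefficient of $\|u\|$ obeys the bound claimed for $Z$.

Replacing $z$ by $\bar z$ reverses the direction of time and exchanges the roles of the two signs. Hence a bound of the same kind holds for $\|\one_{x>4L}\chi_+\tilde v\|$, where $\tilde v=\theta(x/L)\tilde u$. Finally, with $\Theta=\theta(x/4L)$,
$$
(\tilde u,\Theta u)=(\tilde v,\Theta\chi_-v)+(\Theta\chi_+\tilde v,v)+(\tilde v,[\Theta,\chi_+]v)+(\tilde v,\Theta(1-\chi_+-\chi_-)\zeta_0v),
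$$
and the last two terms are $\mathcal{O}(\|u\|^2/L)$. \QED

\begin{prop}\label{crit}
Under the assumption $(a)$, the spectrum of $H$ is purely absolutely continuous in a neighbourhood of any regular energy.
\end{prop}

{\it Proof:} Let $F(z)=(\ffi,(H-z)^{-1}\ffi)$, so that $F'(z)=(\tilde u,u)$. For small $\eta$ take $L=\lceil\eta^{\gamma/4-1}\rceil$. The spectral theorem gives $\int_J\eta\|u\|^2\,\D\lambda\lesssim1$. Lemma \ref{hoelder} gives $\eta\|u\|^2\lesssim\eta^{\gamma-1}$ and
$$
\int_J\eta\|\one_{|x|<8L}u\|^2\,\D\lambda\lesssim\eta L^{\gamma/2}\int_\R\big\||H-z|^{\gamma/4-1}\ffi\big\|^2\D\lambda\lesssim(L\eta)^{\gamma/2}.
$$
By Lemma \ref{orth} and the Schwarz inequality,
$$
\eta\int_J|F'(\lambda+i\eta)|\,\D\lambda\lesssim(L\eta)^{\gamma/4}+\eta^{(\gamma-1)/2}\,\eta^{-1}L^{-3/2}\lesssim\eta^{\gamma^2/16}+\eta^{\gamma/8}.
$$
Thus $F(\cdot+i\eta)$ converges in $L^1(J)$ as $\eta\to0$, and the spectral measure of $\ffi$ is absolutely continuous in the interior of $J$. Such vectors $\ffi$ are dense. \QED

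\subsection{Bounded energy intervals}

It remains to find regular energies. We begin with an explicit condition.

\begin{thm}\label{main}
Let $0<\delta\le\alpha\le E$ and let $W$ satisfy $(\ref{cond})$. Then the spectrum of $H$ in $\mathcal{G}(\delta)\cap(-\infty,E]$ is purely absolutely continuous.
\end{thm}

{\it Proof:} Since $H\ge\alpha-W_0>\alpha-\delta$, it suffices to show that every $\lambda\in\mathcal{G}(\delta)\cap(\alpha,E]$ is regular. Take $\eta$ so small that (\ref{cond}) holds with $w=W_0+\eta$ in place of $W_0$.

For an $\eta$-state of $H$ we have $\|(H_0-\lambda)\psi\|\le w$, hence $T:=\beta\|p\psi\|^2\ge\delta-w$ by (\ref{gap}). By (\ref{pP}) and (\ref{comA}),
$$
(\psi,[H,iA]\psi)\ge2T-W_0'-2bw\,(ET+w^2/4)^{1/2}.
$$
The right-hand side divided by $T$ increases with $T$. It is positive at $T=\delta-w$, because there $ET+w^2/4\le\delta(E+w)$. This proves $(M)$.

Now let $t=e_+(p)$. From (\ref{gap}) we get $\sqrt{\delta t}\ge\min(t,\delta)\ge\delta-|N+t-\lambda|$. Also $e_+'(p)\ge2\sqrt{\beta t}-2\beta k_1$. An $\eta$-state of $H_+(V)$ therefore satisfies
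\begin{equation}\label{vel}
(\psi,e_+'(p)\psi)\ge2\sqrt{\beta/\delta}\,(\delta-w)-2\beta k_1 .
\end{equation}
The second term of (\ref{comx}) has modulus at most $2\sqrt\beta\,bw\sqrt{E+w}$. This gives $(M_+)$ for small $k_1$, and Proposition \ref{crit} applies. \QED

\noindent{\bf Remark:} The hypotheses of \cite[Thm.~4.3]{ejk} imply $W_0<\delta/4$ and $W_0'+bW_0(E+W_0)<\delta/2$, and hence (\ref{cond}). Theorem \ref{main} thus contains both parts of that result.

\section{The threshold at high energies}\label{s:sharp}

In this section $B\ne0$. We fix $0<\delta<\delta'<2\alpha$ and put
$$
r=\sqrt{(2n+1)\alpha},\qquad J_n=[r^2+\delta,\,r^2+\delta'] .
$$
The symbol $o(1)$ refers to $n\to\infty$. The number (\ref{wn}) is characterized by
\begin{equation}\label{balance}
|\mu|\,w_n\,\frac{8r}{\pi^2}=2\sqrt{\beta\delta}.
\end{equation}
The right-hand side is the smallest unperturbed drift velocity in $J_n$. We shall see that the left-hand side is asymptotically the largest change of that velocity which a potential of size $w_n$ can produce.

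\subsection{Below the threshold}

Let $\ffi_j$ be the real normalized eigenfunctions of $P^2+\alpha^2y^2$. We use the classical fact that the distributions of $\alpha y/r$ and $P/r$ in the state $\ffi_n$ converge weakly to the arcsine law $\pi^{-1}(1-t^2)^{-1/2}\D t$ on $(-1,1)$. For $\lambda\in J_n$ and $K>0$ let $\Pi$ be the joint spectral projection of $H_0$ and $p$ corresponding to $|H_0-\lambda|<\alpha$, $|p|\le K$.

\begin{lem}\label{tv}
We have $\|(\ffi_n^2)'\|_{L^1(\R)}=(8/\pi^2+o(1))\,r$. Moreover, for fixed $K,\sigma>0$, uniformly in $\lambda\in J_n$ and $u,v\in{\rm Ran}\,\Pi$,
\begin{itemize}
\item[$(i)$] $\|\pd_y\re(\bar uv)\|_{L^1(\R^2)}\le(8/\pi^2+o(1))\,r\,\|u\|\,\|v\|$,
\item[$(ii)$] $\|\one_{|x|<\sigma r}\,u\|\le(C_K\,\sigma^{1/4}+o(1))\,\|u\|$.
\end{itemize}
\end{lem}

{\it Proof:} By polarization we may assume $u=v$ and $\|u\|=1$. On the fiber $p=k$ the vector $u$ is a multiple of a single function $\ffi_j(y+\mu k)$, with $|k|\le K$ and $j=n+\mathcal{O}(1)$. So the distribution of $\alpha y/r$ in the state $u$ also tends to the arcsine law.

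Fix a small $\eps>0$ and let $q(y)=(r^2-\alpha^2y^2)^{1/2}$. Put $y_0=-(1-\eps)r/\alpha$ and $y_{l+1}=y_l+\pi/q(y_l)$, stopping when $-y_0$ is passed. The intervals $I_l=[y_l,y_{l+1})$ have length $\mathcal{O}(1/r)$. Call their union $I$. Since
$$
-\pd_y^2u-q(y)^2u=(H_0-r^2-p^2-2Byp)u
$$
and $q(y)^2-q(y_l)^2=\mathcal{O}(1)$ on $I_l$, the function equal to $\pd_y^2u+q(y_l)^2u$ on $\R\times I_l$ has norm $\mathcal{O}(r)$ in $L^2(\R\times I)$.

On each $\R\times I_l$ let $u^0=c_1(x)e^{iq(y_l)y}+c_2(x)e^{-iq(y_l)y}$ have the same Cauchy data at $y_l$ as $u$. Variation of constants gives $\|u-u^0\|=\mathcal{O}(1/r)$ and $\|\pd_y(u-u^0)\|=\mathcal{O}(1)$ on $\R\times I$, the derivative being taken piecewise. As $I_l$ is one period of $|u^0|^2$,
$$
\int_{I_l}\big|\pd_y|u^0|^2\big|\,\D y=8|c_1c_2|\le\frac4\pi\,q(y_l)\int_{I_l}|u^0|^2\,\D y,
$$
with equality if $u^0$ is real. Using $\|\pd_yu\|=\mathcal{O}(r)$ and the arcsine law we obtain
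$$
\int_{\R\times I}\big|\pd_y|u|^2\big|\le\frac4\pi\int_{\R\times I}q\,|u|^2+\mathcal{O}(1)=\frac{8r}{\pi^2}\,(1-\eps+o(1)).
$$
The complement of $I$ contributes at most $2\|\one_{y\notin I}u\|\,\|\pd_yu\|\lesssim(\eps^{1/4}+o(1))r$. Since $\eps$ is arbitrary, $(i)$ follows. The same computation for the real function $\ffi_n$, without the variable $x$, gives the first assertion.

Finally, $u$ is a sum of at most $C_K$ eigenvectors of $N$. In each of them $X$ and $P$ are independent, and $x=X-\mu P$. Thus $(ii)$ follows because the arcsine law gives mass $\mathcal{O}(\sqrt\sigma)$ to any interval of length $2\sigma/|\mu|$. \QED

\begin{lem}\label{below}
For any $\rho\in(0,1)$ there is $\eps>0$ such that, for $n$ large, all $\lambda\in J_n$ are regular whenever $W_0\le\rho w_n$ and $W_0'\le\eps$.
\end{lem}

{\it Proof:} We take $\eta=r^{-2}$. Let $t$ stand for $\beta p^2$ or $e_+(p)$, and let $\psi$ be an $\eta$-state of $H$ or $H_+(V)$, respectively. Then $\|(N+t-\lambda)\psi\|=\mathcal{O}(1/r)$. For large $n$ we have $|N+t-\lambda|\ge r^{-1/2}$ on the subspace where $t<\delta-r^{-1/2}$, so
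\begin{equation}\label{slow}
\|\one_{t<\delta-r^{-1/2}}\,\psi\|=o(1).
\end{equation}

To prove $(M)$, put $D=\|p\psi\|$, $u=\Pi\psi$ and $v=\psi-u$. By (\ref{slow}), (\ref{pP}) and $P^2\le H_0$,
\begin{gather*}
\beta D^2\ge\delta-o(1),\qquad\|pP\psi\|\lesssim rD,\\
\|v\|\le D/K+o(1),\qquad\|Pv\|\le r(\|v\|+o(1)).
\end{gather*}
Let $0\le\chi\le1$ be smooth, supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$. For $0<\sigma<1$ put $\tilde W=(1-\chi(x/\sigma r))W$. Then $\|\pd_x\tilde W\|_\infty\lesssim(W_0+\eps)/(\sigma r)$. Write
$$
(W\psi,pP\psi)=(\tilde Wu,Ppu)+((W-\tilde W)\psi,pP\psi)+(\tilde Wv,pP\psi)+(p\tilde Wu,Pv).
$$
We have $W_0\lesssim1/r$ and $D\gtrsim1$. By the above bounds and Lemma \ref{tv}$(ii)$, the last three terms are $\mathcal{O}(\tau D^2)$, where
$$
\tau=K^{-1}+C_K\sigma^{1/4}+\eps/\sigma+o(1).
$$
The same holds for $(\tilde Wu,Ppu)-(\tilde Wpu,Pu)=(-i(\pd_x\tilde W)u,Pu)$. Hence
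$$
2\im(W\psi,pP\psi)=-\int\tilde W\,\pd_y\re(\bar u\,pu)+\mathcal{O}(\tau D^2).
$$
Now (\ref{comA}), Lemma \ref{tv}$(i)$ and (\ref{balance}) give
$$
(\psi,[H,iA]\psi)\ge2\beta D^2-2\rho\sqrt{\beta\delta}\,D-C\tau D^2\ge\big(2\beta(1-\rho)-C'\tau\big)D^2 .
$$
It remains to choose $K$ large, then $\sigma$ small, then $\eps$ small, and then $n$ large.

To prove $(M_+)$, let $2k_1\le\sqrt{\delta/\beta}\le K/2$, and put $u=\Pi\one_{p>k_1}\psi$ and $v=\psi-u$. Then $\|v\|^2=\|\one_{p>K}\psi\|^2+o(1)$, and again $\|Pv\|\le r(\|v\|+o(1))$. From (\ref{slow}) and Lemma \ref{tv}$(i)$, respectively,
\begin{align*}
(\psi,e_+'(p)\psi)&\ge2\sqrt{\beta\delta}+\beta K\|v\|^2-o(1),\\
\Big|\mu\int V\pd_y|\psi|^2\Big|&\le2\rho\sqrt{\beta\delta}+C\|v\|+o(1).
\end{align*}
Thus (\ref{comx2}) is at least $2(1-\rho)\sqrt{\beta\delta}-C^2/(4\beta K)-o(1)$. This is positive for $K$ and $n$ large. \QED

\subsection{Embedded eigenvalues}

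For a real $U\in C_0^\infty(\R)$ the operator $H_0+U(y)$ has the fibers
$$
h(k)=P^2+(k+By)^2+\omega^2y^2+U(y),
$$
which form an analytic family of type A. Their eigenvalues $E_j(k)$ are simple and real analytic, and
\begin{equation}\label{bands}
|E_j(k)-(2j+1)\alpha-\beta k^2|\le\|U\|_\infty .
\end{equation}
We show that any local minimum of a band can bind a state, however many other channels are open.

\begin{lem}\label{birth}
Let some $E_j$ have a local minimum with the value $\lambda_0$. Then there are real $V_l\in C_0^\infty(\R^2)$, supported in a fixed compact set and tending to zero with all derivatives, such that $H_0+U+V_l$ has an eigenvalue $\lambda_l\to\lambda_0$.
\end{lem}

{\it Proof:} By (\ref{bands}) and analyticity, $\lambda_0\in\sigma(h(k))$ for only finitely many real $k$. Call them $\xi_0,\xi_1,\dots$, where $\xi_0$ is the point of the minimum. Near $\xi_j$ let $\mathcal{E}_j(k)$ be the analytic eigenvalue with $\mathcal{E}_j(\xi_j)=\lambda_0$, and let $m_j$ be the order of this zero of $\mathcal{E}_j-\lambda_0$. Let $\Phi_j(k,y)$ be the corresponding analytic eigenfunction, real and normalized for real $k$. We regard $\Psi_j(k)=e^{ikx}\Phi_j(k,y)$ as an element of $L^2(\Omega)$, where $\Omega=(0,1)\times\R$, and we write $\Psi=\Psi_0(\xi_0)$.

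Take small discs $D_j$ centered at $\xi_j$, $j\ge1$. Let $\Gamma$ be the real axis with their diameters replaced by the upper semicircles. For $\lambda<\lambda_0$ close to $\lambda_0$, the formula
$$
\mathcal{R}(\lambda)f=\frac1{2\pi}\int_\Gamma e^{ikx}(h(k)-\lambda)^{-1}\hat f(k)\,\D k,\qquad\hat f(k)=\int_0^1e^{-ikx}f(x,\cdot)\,\D x,
$$
defines a bounded operator on $L^2(\Omega)$. On the unbounded parts of $\Gamma$ this follows from the Plancherel theorem. As $\lambda\uparrow\lambda_0$, all contributions stay bounded except that of $\mathcal{E}_0$ near $\xi_0$. With a small fixed $c>0$ we therefore have
\begin{equation}\label{rank}
\tau(\lambda):=\Big(\int_{|k-\xi_0|<c}\frac{\D k}{2\pi(\mathcal{E}_0(k)-\lambda)}\Big)^{-1}\to0,\qquad\tau(\lambda)\mathcal{R}(\lambda)\to(\Psi,\cdot\,)\Psi
\end{equation}
in norm.

Let $\mathcal{L}(\lambda)f\in\mathbb{C}^d$ have the components
$$
\oint_{\pd D_j}(k-\xi_j)^l\,\frac{(\Psi_j(\bar k),f)}{\mathcal{E}_j(k)-\lambda}\,\D k,\qquad j\ge1,\quad0\le l<m_j .
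$$
The map $\mathcal{L}(\lambda)$ is norm continuous at $\lambda_0$. The denominator has exactly $m_j$ zeros in $D_j$. So if $\mathcal{L}(\lambda)f=0$, then $(h(k)-\lambda)^{-1}\hat f(k)$ has no poles in the discs and $\Gamma$ can be straightened. In that case $\mathcal{R}(\lambda)f$ is the restriction to $\Omega$ of a solution $\tilde\psi\in D(H_0)$ of $(H_0+U-\lambda)\tilde\psi=f$. In particular, $(f,\mathcal{R}(\lambda)f)$ is then real.

We claim that the real-linear map
$$
S:\ C_0^\infty(\Omega;\R)\to\R\times\mathbb{C}^d,\qquad SV=\big((\Psi,V\Psi),\,\mathcal{L}(\lambda_0)V\Psi\big),
$$
is onto. The vector $\mathcal{L}(\lambda_0)f$ arises by an invertible linear map from the numbers $(\pd_k^l\Psi_j(\xi_j),f)$. If the claim failed, there would thus be $c_0\in\R$ and $c_{jl}\in\mathbb{C}$, not all zero, such that $g=\sum c_{jl}\pd_k^l\Psi_j(\xi_j)$ satisfies $c_0|\Psi|^2+\re(\bar\Psi g)=0$ on $\Omega$. The zeros of $\Phi_0(\xi_0,\cdot)$ are isolated, so
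$$
c_0\Phi_0(\xi_0,y)+\re\sum_{j\ge1}e^{i(\xi_j-\xi_0)x}q_j(x,y)=0 .
$$
Here $q_j$ is a polynomial in $x$. Unless all $c_{jl}$ with this $j$ vanish, its leading coefficient is a nonzero multiple of $\Phi_j(\xi_j,y)$. Comparing frequencies we find $c_0=0$, and for each $q_j\ne0$ an index $j'$ with $\xi_{j'}-\xi_0=\xi_0-\xi_j$ and $q_{j'}=-\bar q_j$. Then $h(\xi_j)$ and $h(\xi_{j'})$ have a common eigenfunction with the eigenvalue $\lambda_0$. This is impossible, since their difference is multiplication by $(\xi_j-\xi_{j'})(\xi_j+\xi_{j'}+2By)$ and $B\ne0$. The claim follows.

Choose $V_t$ depending linearly on $t=(t_0,t')\in\R\times\mathbb{C}^d$ with $SV_t=t$. Let $t$ vary in the closed ball of radius $\frac12$ about $(-1,0)$. By (\ref{rank}) the operator $\tau\mathcal{R}(\lambda)V_t$ has a simple eigenvalue $\nu_t$ with an eigenvector $\psi_t$. Both are continuous in $t$, and they converge uniformly to $t_0$ and $\Psi$ as $\lambda\uparrow\lambda_0$. Hence the map $t\mapsto(\re\nu_t,\mathcal{L}(\lambda)V_t\psi_t)$ converges uniformly to the identity. By Brouwer's theorem it takes the value $(-1,0)$ once $\lambda$ is close to $\lambda_0$.

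For such $t$ and $f=V_t\psi_t$, the number $\nu_t(V_t\psi_t,\psi_t)=\tau(f,\mathcal{R}(\lambda)f)$ is real. Since $(V_t\psi_t,\psi_t)$ is real and close to $t_0\ne0$, we get $\nu_t=-1$. Therefore $\tau\tilde\psi=-\psi_t$ on $\Omega$, and $(H_0+U+\tau V_t-\lambda)\tilde\psi=0$ with $\tilde\psi\ne0$. The potentials $\tau V_t$ have the required properties as $\lambda\uparrow\lambda_0$. \QED

We can now state the exact result.

\begin{thm}\label{sharp}
Let $B\ne0$ and $0<\delta<\delta'<2\alpha$, and let $w_n$ be given by $(\ref{wn})$.
\begin{itemize}
\item[$(1)$] For any $\rho\in(0,1)$ there are $\eps>0$ and $n_0$ such that the spectrum of $H$ in $J_n$ is purely absolutely continuous whenever $n\ge n_0$, $W_0\le\rho w_n$ and $W_0'\le\eps$.
\item[$(2)$] For any $\rho>1$ there are $M$ and $n_0$ with the following property. For all $n\ge n_0$ and $\eps>0$ there is a smooth $W$ satisfying $(a)$ and $(b)$, with
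$$
W_0\le\rho w_n,\qquad W_0'\le\eps,\qquad\|\nabla W\|_\infty\le M,
$$
such that $H$ has an eigenvalue in $J_n$.
\end{itemize}
\end{thm}

{\it Proof:} Part (1) follows from Lemma \ref{below} and Proposition \ref{crit}.

For part (2) choose $1<\rho_2<\rho_1<\rho$ with $\rho_2^2\delta<\delta'$, and put $k_*=\rho_2\sqrt{\delta/\beta}$ and $\ffi=\ffi_n(\cdot+\mu k_*)$. Let $U$ be obtained from $-\rho_1w_n\,{\rm sgn}\big(\mu(\ffi^2)'\big)$ by truncating it to a sufficiently long interval and mollifying on the scale $\sigma/r$. Then $\|U\|_\infty\le\rho_1w_n$ and $\|U'\|_\infty\lesssim1/\sigma$. Since $\|(\ffi^2)''\|_{L^1}\lesssim r^2$, Lemma \ref{tv} and (\ref{balance}) give
$$
\mu\int U(\ffi^2)'\,\D y\le-2\rho_1\sqrt{\beta\delta}\,\big(1-C\sigma-o(1)\big).
$$
The levels have the fixed spacing $2\alpha$, so the $n$-th eigenfunction $\Phi$ of $h(k_*)$, with a suitable sign, satisfies $\|\Phi-\ffi\|=\mathcal{O}(1/r)$. The Feynman--Hellmann formula in the variable $y+\mu k$ yields
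$$
E_n'(k_*)=2\beta k_*-\mu(\Phi,U'\Phi)=2\rho_2\sqrt{\beta\delta}+\mu\int U(\ffi^2)'\,\D y+o(1).
$$
This is negative if $\sigma$ is fixed small enough and $n$ is large. The minimum of $E_n$ over $[k_*,\infty)$ is then attained at an interior point. By (\ref{bands}) it equals $r^2+\rho_2^2\delta+\mathcal{O}(1/r)$, so it lies in the interior of $J_n$. It suffices to take $W=U+V_l$ from Lemma \ref{birth} with $l$ large. \QED

\section{Transport at all energies}\label{s:all}

We now show that the obstruction found above disappears for smoother potentials. Fix $1<s<2$ and $0<\delta<\alpha$, and assume
\begin{equation}\label{small}
\|\jb{x}\pd_xW\|_\infty+\sup_x\|W(x,\cdot)\|_{C^s(\R)}\le\eps .
\end{equation}
The commutator (\ref{comA}) can then be written as
\begin{equation}\label{comA2}
2\beta\|p\psi\|^2-(\psi,x\pd_xW\,\psi)-\mu\re((\pd_yW)\psi,p\psi)-\mu\re((\pd_xW)\psi,P\psi).
\end{equation}
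The last term is relatively compact, but its natural bound grows like $\sqrt\lambda$. We therefore exclude eigenvalues first, by a different argument.

Fix $\kappa>0$ such that $\nu:=\frac12+2\kappa<s/(1+s)$. Then also $1+2\kappa<s$ and $4\kappa<1$. For $\lambda=r^2\ge\alpha$ and $\ell\ge1$ define
$$
a(X)=\frac1{2\pi}\int_0^{2\pi}\big(\ell^2+(X-\mu r\cos\vartheta)^2\big)^{-1/2}\,\D\vartheta .
$$
We have $0<a\le1/\ell$ and $|a'|+|a''|\lesssim a/\ell$. For every interval $I$,
\begin{equation}\label{temp}
\sup_Ia\le(1+|I|)\inf_Ia,\qquad\int_Ia\le2\log(1+|I|),
\end{equation}
and if $|I|\ge1$, then also
\begin{equation}\label{a1}
\int_Ia\lesssim|I|\log(1+|I|)\,\inf_Ia .
\end{equation}
These inequalities survive averaging over translates, so it is enough to check them for $(\ell^2+X^2)^{-1/2}$. For (\ref{a1}), note that this function either varies on $I$ by a factor of at most two, or is at least $1/(2|I|)$ there.

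Let $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $R\ge\ell$ put $\chi_R=\chi(X/R)$ and
$$
h(X)=\exp\Big(\kappa\int_0^Xa\chi_R\Big),\qquad m=a^{1/2}h .
$$
By (\ref{temp}), $h$ and $m$ vary over $I$ by factors of at most $(1+|I|)^{2\kappa}$ and $(1+|I|)^\nu$, respectively. Below, no constant depends on $\lambda$, $R$ or $\eps$, and a dependence on $\ell$ is always indicated.

\begin{lem}\label{weights}
Under the assumption $(\ref{small})$,
$$
\|mWv\|+\|a^{-1/2}[W,h]v\|\lesssim\eps\|mv\|,\qquad\|\jb{p}^\nu mWv\|\lesssim\eps\|\jb{p}^\nu mv\| .
$$
\end{lem}

{\it Proof:} Let $W=\sum_{j\ge0}W^{(j)}$ be a Littlewood--Paley decomposition in $y$. The $j$-th term has $y$-frequencies at most $2^{j+1}$, and $\|W^{(j)}\|_\infty\lesssim\eps2^{-js}$, $\|\pd_xW^{(j)}\|_\infty\lesssim\eps$. It commutes with $x$, and hence changes $X=x+\mu P$ by at most $|\mu|2^{j+1}$. Thus it is tridiagonal with respect to a partition of the $X$ axis into intervals of length $(1+|\mu|)2^{j+1}$.

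If $I$ is the union of three neighbouring intervals, the oscillation of $h$ on $I$ is at most $\kappa\sup_Ih\int_Ia$. So (\ref{a1}) gives
$$
\|a^{-1/2}[W^{(j)},h]m^{-1}\|\lesssim\eps(1+j)2^{j(1+2\kappa-s)}.
$$
Similarly, $S_j=mW^{(j)}m^{-1}$ satisfies $\|S_j\|\lesssim\eps2^{j(\nu-s)}$. Since $m'/m$ is bounded, we also have $\|[p,S_j]\|\lesssim\eps2^{j\nu}$. By interpolation the norm of $S_j$ on $D(\jb{p}^\nu)$ is $\lesssim\eps2^{j(\nu-s(1-\nu))}$. All the required series converge by the choice of $\kappa$. \QED

The next estimate says that an approximate eigenfunction is spread along cyclotron orbits, so that it feels $\jb{x}^{-1}$ only through the average $a$. Its proof is in the Appendix.

\begin{lem}\label{aver}
For $v\in D(H_0)$,
$$
\|\jb{x}^{-1/2}hv\|\le C_\ell\big(\|\jb{p}^\nu mv\|+\|\jb{p}^\nu m(H_0-\lambda)v\|\big).
$$
\end{lem}

\begin{lem}\label{noev}
If $(\ref{small})$ holds with $\eps$ small enough, then $H$ has no eigenvalues in $\mathcal{G}(\delta)$.
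\end{lem}

{\it Proof:} Let $H\psi=\lambda\psi$ with $\lambda\in\mathcal{G}(\delta)$. For $\eps<\delta$ we may assume $\lambda>\alpha$. Put $Q=\|m\psi\|+\|mp\psi\|$. Since $|m'|+|m''|\lesssim m/\ell$, Lemma \ref{weights} gives
$$
\|(H_0-\lambda)m\psi\|=\|\beta[p^2,m]\psi-mW\psi\|\lesssim(\ell^{-1}+\eps)Q .
$$
By (\ref{gap}) we have $\|v\|\lesssim\|pv\|+\|(H_0-\lambda)v\|$. Taking $v=m\psi$, we obtain for $\ell$ large and $\eps$ small
\begin{equation}\label{Q}
Q\lesssim\|mp\psi\| .
\end{equation}

Now let $u=h\psi\in D(H_0)$. Since $p$ commutes with $H_0$,
$$
\im(pu,(H-\lambda)u)=-\tfrac12(u,(\pd_xW)u).
$$
By (\ref{small}) and Lemmas \ref{weights} and \ref{aver}, the right-hand side has modulus at most $\eps\|\jb{x}^{-1/2}h\psi\|^2\le C_\ell\,\eps Q^2$. On the left we insert
$$
pu=hp\psi-ih'\psi,\qquad(H-\lambda)u=-2i\beta h'p\psi-\beta h''\psi+[W,h]\psi .
$$
The pairing of the two first terms contributes $-2\beta\kappa\|\chi_R^{1/2}mp\psi\|^2$. We have $|h'|\le ah$, $|h''|\lesssim ah/\ell$ and $a\le1/\ell$. Together with Lemma \ref{weights}, this shows that the other pairings are $\mathcal{O}((\ell^{-1}+\eps)Q^2)$. In view of (\ref{Q}),
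$$
\|\chi_R^{1/2}mp\psi\|^2\le(C\ell^{-1}+C_\ell\,\eps)\|mp\psi\|^2\le\tfrac12\|mp\psi\|^2,
$$
if we fix first $\ell$ large and then $\eps$ small, both independently of $\lambda$.

Finally let $R\to\infty$. The function $m$ converges pointwise to a positive limit $m_\infty$, and it is dominated by the bounded function $a^{1/2}(1+|X|)^{2\kappa}$. We get $m_\infty p\psi=0$, and hence $\psi=0$. \QED

This leads to our last result. Here $C^s(\R^2)$ carries the usual global H\"older norm.

\begin{thm}\label{all}
Let $0<\delta<\alpha$ and $s>1$. For every $M>0$ there is $\eps_0>0$ such that
$$
\|W\|_{C^s(\R^2)}\le M,\qquad W_0+W_0'\le\eps_0
$$
imply that the spectrum of $H$ is purely absolutely continuous in the whole set $\mathcal{G}(\delta)$. If $B\ne0$, this statement is false for every $s\in(0,1]$.
\end{thm}

{\it Proof:} Interpolating between $W_0$ and $\|W\|_{C^s}$, and decreasing $s$, we may assume (\ref{small}) with $1<s<2$ and $\eps$ as small as we wish. Let $\lambda\in\mathcal{G}(\delta)$, $\lambda>\alpha$.

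By Lemma \ref{noev}, $\lambda$ is not an eigenvalue. Any sequence of $\eta$-states of $H$ with $\eta\to0$ therefore tends weakly to zero. As $\jb{x}^{-1}(H-i)^{-1}$ is compact, the last term of (\ref{comA2}) tends to zero along such a sequence. The remaining terms are at least $2\beta D^2-\eps-|\mu|\eps D$, where $D=\|p\psi\|$ and $\beta D^2\ge\delta-\eps-\eta$. This proves $(M)$ for $\eps$ below a bound independent of $\lambda$.

The integral in (\ref{comx2}) has modulus at most $\|\pd_yV\|_\infty\le\eps$, and the last term there vanishes as $\eta\to0$. So $(M_+)$ follows from (\ref{vel}). Thus $\lambda$ is regular and Proposition \ref{crit} applies.

The last assertion follows from Theorem \ref{sharp}(2) with $\delta'=2\alpha-\delta$, since $w_n\to0$. \QED

\noindent{\bf Remark:} The proof needs only (\ref{small}) with a small $\eps$, so the extra regularity is required in the transverse variable alone. For $s<1$ the counterexamples even tend to zero in $C^s$. For $s=1$ they are bounded but not small, and we do not know whether (\ref{small}) with $s=1$ and a small $\eps$ suffices. We have also made no attempt to optimize the condition on $W_0'$.

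\section*{Appendix}

{\it Proof of Lemma $\ref{aver}$:} Constants may depend on $\ell$ here. We use standard properties of the wave packet transform and of quadratic Hamiltonians, see \cite{fol,gro}. We work in the representation in which $X$ and $P$ are multiplication operators. A phase space point is written $z=(X_z,k_z,Y_z,P_z)$, and we put
$$
x_z=X_z-\mu P_z,\qquad\mathfrak{h}(z)=\beta k_z^2+P_z^2+\alpha^2Y_z^2,\qquad d(z)=1+|\sqrt{\mathfrak{h}(z)}-r| .
$$
Let $\pi(z)$ be the Weyl translation by $z$, and let $T_gv(z)=(\pi(z)g,v)$ for $g\in S(\R^2)$. Fix a Gaussian $g_0$ and set $v^\sharp=|T_{g_0}v|*\jb{\cdot}^{-10}$. The inversion formula shows that $|T_gv|\lesssim v^\sharp$, uniformly for $g$ in bounded subsets of $S(\R^2)$.

By the Plancherel theorem, the integral of $|T_gv|^2$ over $k_z$ and $Y_z$ is a constant multiple of the convolution of $|v|^2$ with the reflection of $|g|^2$. Our weights vary at most polynomially, so
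\begin{align}
\|\jb{x}^{-1/2}hv\|^2&\lesssim\int\jb{x_z}^{-1}h(X_z)^2|T_{g_0}v|^2\,\D z,\label{A1}\\
\int\jb{k_z}^{2\nu}m(X_z)^2(v^\sharp)^2\,\D z&\lesssim\|\jb{p}^\nu mv\|^2.\label{A2}
\end{align}
To see (\ref{A2}), first replace $v^\sharp$ by $|T_{g_0}v|$ using Young's inequality. With the exponent $0$ in place of $\nu$ the bound is then immediate. With the exponent $1$ it follows from $k_zT_gv=T_g(pv)-T_{pg}v$ and $|m'|\lesssim m$. Interpolation gives the stated case.

Let $w=(H_0-\lambda)v$ and let $z_t$ be the classical flow of $\mathfrak{h}$. Up to a phase, $e^{-itH_0}\pi(z)g$ equals $\pi(z_t)e^{-itH_0}g$, and $e^{-itH_0}g$ stays in a bounded subset of $S(\R^2)$ for $0\le t\le\pi/\alpha$. The Sobolev inequality for the function $t\mapsto(e^{-it(H_0-\lambda)}\pi(z)g,v)$ therefore gives
$$
|T_gv(z)|^2\lesssim\mathcal{S}(z):=\int_0^{\pi/\alpha}\big(v^\sharp(z_t)^2+w^\sharp(z_t)^2\big)\,\D t,
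$$
again uniformly on bounded sets of $g$. Expanding $\pi(z)^*H_0\pi(z)$ we also find
$$
T_{g_0}w=(\mathfrak{h}-r^2)\,T_{g_0}v+(\sqrt{\mathfrak{h}}+r)\,T_{g_z}v,
$$
where the functions $g_z$ lie in a bounded subset of $S(\R^2)$ independent of $r$. Consequently
\begin{equation}\label{A3}
d^2|T_{g_0}v|^2\lesssim\mathcal{S}+(\sqrt{\mathfrak{h}}+r)^{-2}(w^\sharp)^2 .
\end{equation}

We insert (\ref{A3}) into (\ref{A1}). Peetre's inequality gives $\jb{x_z}^{-1}\lesssim(\sqrt{\mathfrak{h}}+r)\,a(X_z)$, so the contribution of the last term is controlled by (\ref{A2}) for $w$. In the term with $\mathcal{S}$ we change variables along the flow, which preserves $\D z$, $d$ and $k_z$. With some phase $\vartheta_z$,
\begin{align*}
x_{z_t}&=X_z+2\beta k_zt-\mu\sqrt{\mathfrak{h}-\beta k_z^2}\,\cos(2\alpha t+\vartheta_z)\\
&=X_z-\mu r\cos(2\alpha t+\vartheta_z)+\mathcal{O}(|k_z|+d),\qquad|t|\le\pi/\alpha .
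\end{align*}
Also $h(X_{z_t})^2\lesssim\jb{k_z}^{4\kappa}h(X_z)^2$. Since $\pi/\alpha$ is the period of the cosine, Peetre's inequality yields
$$
d^{-2}\int_{-\pi/\alpha}^0\jb{x_{z_t}}^{-1}h(X_{z_t})^2\,\D t\lesssim\jb{k_z}^{1+4\kappa}a(X_z)h(X_z)^2=\jb{k_z}^{2\nu}m(X_z)^2 .
$$
Applying (\ref{A2}) to $v$ and $w$ finishes the proof. \QED

\end{document}
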